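\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\HS}{$d$-\textsc{Hitting Set}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\algo}[1]{\texttt{#1}}

\title{Factor-$d$ Approximation of $d$-Hitting Set in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic factor-$d$ approximation algorithm for \HS{} which, for every fixed $d$, runs in polynomial time and uses $O(\log n)$ bits of space on read-only input. In particular, \VC{} can be approximated within a factor of $2$ in logarithmic space. Biswas, Raman and Saurabh obtained the ratio $O(n^{\epsilon})$ in logarithmic space and asked whether a constant, or even a logarithmic, ratio is possible for \VC{}. Under the Unique Games Conjecture, no polynomial-time algorithm achieves a constant ratio below $d$, however much space it uses.

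The algorithm also handles integer weights up to $W$, using $d^{O(1)}\log(nW)$ bits. As corollaries, we obtain constant-factor approximations in logarithmic space for several graph deletion problems and for maximum matching.

The proof constructs a primal--dual process with $O(\log n)$ rounds that can be evaluated recursively with a constant number of bits per round.

\medskip\noindent\textbf{Keywords:} approximation, logspace, read-only memory, hitting set, vertex cover, expanders
\end{abstract}

\section{Introduction}
This paper shows that the classical approximation guarantees for \VC{} and \HS{} can be achieved with logarithmic memory. The textbook algorithms build a maximal matching or packing one set at a time, and have to remember which elements are used up. Their parallel versions take a logarithmic number of rounds. Recomputing each round from the previous one costs a pointer per round, which leads to $O(\log^2 n)$ bits.

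Biswas, Raman and Saurabh~\cite{BRS} gave a factor-$O((d/\epsilon)n^{\epsilon})$ approximation algorithm for \HS{} that uses $O((d^2+d/\epsilon)\log n)$ bits. For fixed $d$, this gives the ratio $O(n^\epsilon)$ in logarithmic space, and the ratio $O(\log n)$ with $O(\log^2 n)$ bits and time $n^{O(\log n)}$. They left open whether $O(\log n)$ bits suffice for a constant or logarithmic ratio for \VC{}. We show that they suffice for the ratio $2$.

\paragraph*{Machine Model.} As in~\cite{BRS}, the input is read-only, the output is a write-only stream, and space is the number of bits of working memory. To \emph{enumerate} an object is to write it to the output stream. All algorithms are deterministic. A halting algorithm that uses $S$ bits, where $S$ is at least the logarithm of the input length, runs in time $2^{O(S)}$. Our time bounds all follow in this way.

\subsection*{Our Results}
\paragraph*{\HS{}.} Given a family of subsets of an $n$-element ground set, each of size at most $d$, the task is to find a smallest set of elements that meets them all.
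\begin{itemize}
\item We give a factor-$d$ approximation algorithm that uses $d^{O(1)}\log n$ bits and time $n^{d^{O(1)}}$. If elements have positive integer weights at most $W$, the same holds with $nW$ in place of $n$ (Theorem~\ref{thm:main}).
\item The underlying algorithm finds a fractional packing in which every set has an element that is saturated up to an additive $\epsilon$. It uses $d^{O(1)}\log(nW/\epsilon)$ bits (Theorem~\ref{thm:packing}). Since $\epsilon$ can be inverse polynomial at no extra cost, the ratio above is exactly $d$.
\end{itemize}
We have not optimized the polynomial in $d$, and its degree is larger than in~\cite{BRS}.

\paragraph*{Vertex Deletion and Packing Problems.} The following use $O(\log n)$ bits (Section~\ref{sec:apps}).
\begin{itemize}
\item \VC{} has a factor-$2$ approximation. Each of the six other deletion problems considered in~\cite{BRS} has an approximation with factor at most $5$.
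\item For fixed $d$ and $\epsilon$, $d$-\textsc{Set Packing} has a factor-$(d+\epsilon)$ approximation. For $d=2$ this is the maximum matching problem.
\end{itemize}

\subsection*{Related Work}
The primal--dual factor-$d$ algorithm is due to Bar-Yehuda and Even~\cite{BE}. Khot and Regev~\cite{KR} showed that no smaller constant is achievable in polynomial time under the Unique Games Conjecture. Recent preprints establish the same threshold assuming only $\mathsf{P}\ne\mathsf{NP}$, for $d=2$~\cite{OAIvc} and for the weighted problem with $d\ge4$~\cite{KM}.

For fixed $d$, Luby's maximal independent set algorithm~\cite{Luby}, run on the intersection graph of the family, gives the ratio $d$. It has $O(\log n)$ phases, each computable in logarithmic space, so it needs only $O(\log^2 n)$ bits. The resulting time bound is $n^{O(\log n)}$. Khuller, Vishkin and Young~\cite{KVY} gave a parallel algorithm based on nearly maximal fractional packings. Ben-Basat, Even, Kawarabayashi and Schwartzman~\cite{BEKS} reached the ratio $d$ in $O(d\log n)$ distributed rounds. Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos~\cite{KMNT} estimate the size of a maximum matching within a constant factor from random edge samples, using $O(\log^2 n)$ bits. We know of no earlier constant-factor algorithm for \VC{} on general graphs that uses $o(\log^2 n)$ bits, even with randomization.

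A recent preprint~\cite{OAIbpl} proves $\mathsf{L}=\mathsf{BPL}$. As described in~\cite{Xie}, that proof also combines estimates of graded accuracy with a stack whose size telescopes. We do not use that result.

\subsection*{Our Techniques}
We grow a fractional packing in rounds. As in~\cite{BEKS}, the offers on a set rise geometrically and are scaled down as its elements fill up. Progress is measured by one global potential, in the manner of Luby~\cite{Luby} and Israeli and Itai~\cite{II}. Simulating such a process by recursive sampling is the approach of~\cite{KMNT}. Moving a single pointer reversibly along expander edges, so that a level of recursion costs a constant number of bits, is the idea of Reingold~\cite{Rei}. Three further ingredients make these work together.

First, no random seed is ever fixed. Each element is divided into polynomially many \emph{cells} and each set into \emph{tokens}, and a round sums the contributions of all of them. A cell estimates the effect of the round $\ell$ steps earlier using expander walks of length $O(\ell)$. The errors then form a geometric series, and a recursive call that goes back $\ell$ rounds costs $O(\ell)$ bits.

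Second, the recursion must be able to return from a cell to the token it came from. Tokens pass through filters based on estimates with lags $\ldots,4,2,1$. At lag $k$, a token is remembered by its rank among the survivors of the previous filter, which takes $O(k)$ bits.

Third, we make no attempt to get the right answer for every token. Feasibility of the packing holds for each element separately, whatever happens to the tokens. Progress is shown only in total. An element whose cells overflow acquires more cells and lowers its offer, and this counts as progress too.

\section{Preliminaries}
\paragraph*{Notation.} We write $[n]=\{1,\ldots,n\}$. Logarithms have base $2$ unless another is shown. On pairs of reals, $\|\cdot\|$ is the maximum norm, and inequalities, absolute values and logarithms act coordinatewise.

An instance $(U,\F,c)$ consists of a ground set $U$ of size $n\ge2$, a family $\F$ of distinct nonempty subsets of size at most $d$, where $d\ge2$, and weights $c:U\to[W]$. The least weight of a hitting set is $\OPT$. For $x:\F\to\mathbb{Q}_{\ge0}$, the \emph{slack} of $v\in U$ is $c(v)-\sum_{A\ni v}x(A)$. We call $x$ a \emph{fractional packing} if all slacks are nonnegative. It is \emph{$\epsilon$-maximal} if, in addition, every $A\in\F$ has an element of slack at most $\epsilon$.

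\paragraph*{Known Results.} We use the Margulis--Gabber--Galil expanders.

\begin{proposition}[see Hoory, Linial and Wigderson~\cite{HLW}, Theorem 8.2]\label{prop:exp}
For $p\ge1$, consider the eight permutations of $\mathbb{Z}_p^2$ that send $(x,y)$ to
\[
(x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1)).
\]
The operator that averages a function over these permutations has $\ell_2$-norm at most $5\sqrt2/8<0.9$ on functions of mean zero.
\end{proposition}

\subsection{Sampling with expanders}
When $p$ is a power of two, the permutations act on bit strings of even length. A \emph{walk} is a sequence of these permutations. Given the walk, we can apply it to a string and later undo it.

\begin{lemma}\label{lem:sampler}
Let $f$ map the strings of a fixed even length to $[0,1]$, let $\bar f$ be its mean, and let $g\ge1$ be an integer. Let $\hat f(y)$ be the average of $f$ over the endpoints of all walks of length $20g$ from $y$. Then $|\hat f(y)-\bar f|\le2^{-g}$ for all but a $2^{-4g}$ fraction of the strings $y$.
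\end{lemma}
\begin{proof}
By Proposition~\ref{prop:exp}, the mean of $(\hat f-\bar f)^2$ is at most $0.9^{40g}\le2^{-6g}$. Apply Markov's inequality.
\end{proof}

\subsection{Spreading with universal hash families}
For $\zeta\in\{0,1\}^\rho$, $s\in\{0,1\}^\sigma$ and $\lambda\le\sigma-\rho$, let $h_{s,\lambda}(\zeta)$ be the $\lambda$-bit string whose $i$th bit is $\sum_j s_{i+j}\zeta_j\bmod2$. This is a standard universal family in the sense of Carter and Wegman~\cite{CW}. Indeed, let $\zeta\ne\zeta'$, and let $j$ be the last position where they differ. The $i$th bit of $h_{s,\lambda}(\zeta)\oplus h_{s,\lambda}(\zeta')$ involves $s_{i+j}$, and the earlier bits do not. So this string is uniform when $s$ is.

\begin{lemma}\label{lem:spread}
Let $Y\subseteq\{0,1\}^\rho$, and place each pair $(\zeta,s)\in Y\times\{0,1\}^\sigma$ in the bin $(s,h_{s,\lambda}(\zeta))$. Any collection of at most a $\theta$ fraction of the $2^{\sigma+\lambda}$ bins receives at most $\sqrt\theta\,2^\sigma(|Y|+2^\lambda)$ pairs.
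\end{lemma}
\begin{proof}
By universality, the squares of the bin sizes sum to at most $2^\sigma(|Y|+2^{-\lambda}|Y|^2)$. By Cauchy--Schwarz, the collection receives at most $2^\sigma\sqrt{\theta(2^\lambda|Y|+|Y|^2)}$ pairs.
\end{proof}

\section{A Packing Process}\label{sec:process}
In this section we define the process without regard to space. Fix an instance and $\epsilon\in(0,1]$ with $1/\epsilon$ an integer. Let $N$ be the least power of two that is at least $\max\{n,|\F|,W,1/\epsilon\}$. Set
\[
\kappa=\frac1{8d^2},\qquad \beta=1+\kappa,\qquad \delta=\frac1{(600d^2)^2}.
\]
Let $H=2^b$ be the least power of two that is at least $2^{20}d^2/\delta$, and set
\[
\alpha=\frac{\kappa}{800d^2H},\qquad\gamma=\frac{\alpha\delta}8,\qquad T=\frac{68d^2\log N}{\gamma}.
\]
Then $b=O(\log d)$, and $T$ is an integer of size $d^{O(1)}\log(nW/\epsilon)$. We use $H\ge2^{38}d^6$ and $\beta^{dz}\le\exp(z/8)$ for $z\ge0$ without further comment. In Sections~\ref{sec:process}--\ref{sec:space}, the constants in $O(\cdot)$ are absolute.

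The process has rounds $t=0,\ldots,T-1$. Before round $t$, each element $v$ has a \emph{state}
\[
X_t(v)=(r_t(v),m_t(v)),\qquad\text{starting from }X_0(v)=(c(v),1).
\]
Here $r_t(v)$ is the current slack, and $m_t(v)$ governs how many cells of $v$ are in use. The \emph{offer} of $v$ is $q_t(v)=r_t(v)/m_t(v)$.

\subsection{Cells and tokens}
A \emph{label} is a pair $a=(a_1,a_2)\in\{-3T,\ldots,3T\}^2$. It is a guess for a state, and we write
\[
X(a)=(r(a),m(a))=(\beta^{a_1},\beta^{a_2}),\qquad q(a)=r(a)/m(a).
\]
Let $Z=2^{9dT}$. A \emph{stem} of round $t$ is a triple $(A,(a_v)_{v\in A},i)$, where $A\in\F$, each $a_v$ is a label, and
\begin{equation}\label{eq:omega}
i\in[\lceil Z\omega\rceil],\qquad\omega=(1+\gamma)^t\prod_{v\in A}\frac{q(a_v)}{4d^2}.
\end{equation}
We encode stems as distinct strings of a common length $\rho=O(dT)$. Let $\lambda(a)$ be the least even integer with $2^{\lambda(a)}\ge Zm(a)$. Let $\sigma=O(dT)$ be an even integer with $\sigma\ge\rho+\max_a\lambda(a)$.

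A \emph{token} of round $t$ is a pair $(\zeta,s)$ of a stem and a seed $s\in\{0,1\}^\sigma$. A \emph{cell} is a triple $(v,a,y)$ with $v\in U$, $a$ a label and $y\in\{0,1\}^{\sigma+\lambda(a)}$. A token with stem $\zeta=(A,(a_v)_{v\in A},i)$ lies in one cell for each $v\in A$, namely
\[
\bigl(v,\ a_v,\ (s,h_{s,\lambda(a_v)}(\zeta))\bigr).
\]
Thus a token and one of its elements determine a cell, with no need to know any state.

Give each token and each cell the \emph{mass} $u=2^{-\sigma}/Z$. Our choice of $Z$ ensures that $Z\omega\ge1$ and $Zm(a)\ge1$. Hence the tokens with given $A$ and $(a_v)_{v\in A}$ have total mass between $\omega$ and $2\omega$. The $C(a)=2^{\sigma+\lambda(a)}$ cells with given $v$ and $a$ have total mass
\begin{equation}\label{eq:cellmass}
m(a)\le C(a)u\le4m(a).
\end{equation}

\subsection{One round}
Let $K$ be the least power of two with $K\ge T$. The \emph{levels} are $k=1,2,4,\ldots,K$. In round $t$, each cell passes or fails a \emph{test} at each level. The tests depend only on earlier rounds and are defined in Section~\ref{sec:tests}. They filter the tokens as follows, from level $K$ downwards.
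\begin{itemize}
\item A token is \emph{$K$-live} if all its cells pass test $K$.
\item A cell is \emph{$k$-light} if it contains at most $H^k$ tokens that are $k$-live.
\item For $k<K$, a token is \emph{$k$-live} if it is $2k$-live and all its cells are $2k$-light and pass test $k$.
\item A token is \emph{active} if it is $1$-live and all its cells are $1$-light.
\end{itemize}
A cell is \emph{valid} if it passes every test. It \emph{overflows} if it fails to be $k$-light for some $k$. A token is active exactly when all its cells are valid and none of them overflows.

Each active token $\tau$, with set $A$ and labels $(a_v)$, adds
\[
\val(\tau)=\alpha u\min_{v\in A}q(a_v)
\]
to $x(A)$, which is initially zero. The \emph{items} of a cell $Q$ are a vector $(-\val(\tau),0)$ for each active token $\tau$ in $Q$, and one more vector $(0,\alpha u)$ if $Q$ is valid and overflows. Let $\Delta_t(Q)$ be their sum, and put
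\[
X_{t+1}(v)=X_t(v)+\sum_{Q\text{ a cell of }v}\Delta_t(Q).
\]
So $r_t(v)$ is indeed the slack of $v$, and $m_t(v)$ never decreases. An invalid cell has no items, and a valid cell has at most $H$ active tokens. By~\eqref{eq:cellmass}, every cell $Q$ with label $a$ satisfies
\begin{equation}\label{eq:item}
C(a)\,|\Delta_t(Q)|\le4\alpha H\,X(a)\le X(a).
\end{equation}

\subsection{Estimates and tests}\label{sec:tests}
Fix a round $t$, a cell $Q=(v,a,y)$ and a \emph{lag} $\ell\in[t]$. We define an estimate of $X_{t-\ell+1}(v)-X_{t-\ell}(v)$.

The \emph{window} for this lag consists of the labels $a'$ with $\|a'-a\|\le11d\ell$. There are at most $(23d\ell)^2\le H^\ell$ of them. Each satisfies $X(a')\le4^\ell X(a)$ and $|\lambda(a')-\lambda(a)|\le2\ell+2$.

A \emph{probe} to $a'$ consists of a walk of length $160b\ell$ and a padding string of $\max\{0,\lambda(a')-\lambda(a)\}$ bits. It leads to the cell $(v,a',y')$, where $y'$ is obtained by applying the walk to $y$ and then padding or truncating the result to length $\sigma+\lambda(a')$. Define
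\[
E_\ell(Q,a')=C(a')\cdot\bigl(\text{average of }\Delta_{t-\ell}\text{ over the cells reached by all probes to }a'\bigr).
\]

The sum of $E_\ell(Q,a')$ over the window has one \emph{term} for each choice of a label, a probe and an item of the cell reached. There are at most $H^\ell\cdot H^{480\ell}\cdot2^{2\ell+2}\cdot(H+1)\le H^{484\ell}$ terms. Round each coordinate of each term towards zero, to an integer multiple of the corresponding coordinate of $H^{-500\ell}X(a)$. Let $\widehat\Delta_\ell(Q)$ be the sum of the rounded terms. The total rounding error is at most $H^{-8\ell}X(a)$.

The \emph{level-$k$ estimate} of $Q$ is
\[
\widehat X_k(Q)=X_0(v)+\sum_{\ell=k}^{t}\widehat\Delta_\ell(Q),
\]
and $Q$ \emph{passes test $k$} if
\[
\beta^{-(d+k)}X(a)\le\widehat X_k(Q)\le\beta^{d+k}X(a).
\]
For $k>t$, and in particular for $k=K$, the sum is empty. This completes the definition of the process.

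\section{Feasibility and Progress}
We first show that the estimates are good for every element, and that the process therefore produces a fractional packing. We then show that this packing is $\epsilon$-maximal.

\subsection{Accuracy of the estimates}
As long as the slacks are positive, define
\[
p_t(v)=\log_\beta X_t(v),\qquad D_t(v,a)=\|a-p_t(v)\|.
\]
In round $t$, a label $a$ is \emph{central} for $v$ if $D_t(v,a)\le d$, and \emph{$k$-near} for $v$ if $D_t(v,a)\le d+2k$. A token is central or $k$-near if each of its labels is so for the corresponding element.

Let $\pi_{t,k}(v,a)$ be the fraction of the cells $(v,a,\cdot)$ that pass all tests of level at least $k$ in round $t$. The level-$k$ estimate of a cell of $v$ is \emph{accurate} if it is within a factor $\beta$ of $X_{t'}(v)$ in both coordinates, where $t'=\max\{0,t-k+1\}$.

\begin{lemma}\label{lem:acc}
The following hold for every round $t$, element $v$ and level $k$.
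\begin{enumerate}
\item[(a)] If $D_t(v,a)\le d+4k$, then the level-$k$ estimate is accurate for all but an $H^{-8k}$ fraction of the cells $(v,a,\cdot)$.
\item[(b)] The sum of $\beta^{D_t(v,a)}\pi_{t,k}(v,a)$ over the labels $a$ that are not $k$-near for $v$ is at most $H^{-4k}$.
\item[(c)] $|X_{t+1}(v)-X_t(v)|\le(\kappa/2)X_t(v)$. In particular, $r_{t+1}(v)>0$ and $\|p_{t+1}(v)-p_t(v)\|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$, and drop $v$ from the notation. By (c) for earlier rounds, $p_t$ is defined and $\|p_{t'}-p_t\|\le k-1$. This gives the following fact.
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{A cell whose level-$k$ estimate is accurate passes test $k$ if its label is central, and fails test $k$ if its label is not $k$-near.}
\end{equation}

\emph{Part (a).} If $k>t$, the estimate equals $X_0=X_{t'}$. Otherwise, fix a lag $\ell$ with $k\le\ell\le t$ and put $j=t-\ell$. Both $D_j(a)$ and $D_{t'}(a)$ are at most $d+5\ell$. Consequently $X_j$, $X(a)$ and every $X(a')$ in the window are at most $\beta^{17d\ell}X_{t'}\le16^\ell X_{t'}$. Let $\Delta_j(a')$ denote the sum of $\Delta_j$ over all cells $(v,a',\cdot)$. Besides rounding, there are two sources of error in $\widehat\Delta_\ell(Q)$.

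The first is that labels outside the window are omitted. Let $k'$ be the least power of two exceeding $\ell$. It is a level, and $k'\le2\ell$. An omitted label satisfies
\[
D_j(a')>11d\ell-(d+5\ell)\ge d+4\ell\ge d+2k'.
\]
Only valid cells have items, so~\eqref{eq:item} gives
\[
|\Delta_j(a')|\le\pi_{j,k'}(a')X(a')\le\beta^{D_j(a')}\pi_{j,k'}(a')X_j.
\]
By (b) for round $j$, the omitted labels contribute at most $H^{-4\ell}X_j$ in total.

The second is sampling. Fix $a'$ in the window and one coordinate. For a string $z$ of length $\sigma+\lambda(a)$, average that coordinate of $C(a')|\Delta_j|$ over the cells obtained by padding or truncating $z$. Divide by the same coordinate of $X(a')$, and call the result $f(z)$. By~\eqref{eq:item}, $f$ takes values in $[0,1]$. Its mean is the corresponding normalized coordinate of $|\Delta_j(a')|$, because all items have the same sign in a given coordinate. Lemma~\ref{lem:sampler} with $g=8b\ell$, applied to both coordinates, shows that
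\[
|E_\ell(Q,a')-\Delta_j(a')|\le H^{-8\ell}X(a')
\]
for all but a $2H^{-32\ell}$ fraction of the cells $Q=(v,a,\cdot)$.

Taking a union bound over all lags and window labels excludes a fraction of at most $\sum_{\ell\ge k}2H^{-31\ell}\le H^{-8k}$. For every other cell,
\[
|\widehat X_k(Q)-X_{t'}|\le\sum_{\ell\ge k}\bigl(H^{-8\ell}+H^{-4\ell}+H^{\ell}H^{-8\ell}\bigr)16^\ell X_{t'}\le2H^{-3}X_{t'}\le\frac\kappa2X_{t'}.
\]
So the estimate is accurate.

\emph{Part (b).} Level-$K$ estimates are always accurate. By~\eqref{eq:star}, a label that is not $K$-near therefore has $\pi_{t,k}(a)=0$. Every other label in the sum satisfies $d+2k'<D_t(a)\le d+4k'$ for some level $k'\ge k$. By (a) and~\eqref{eq:star}, it has $\pi_{t,k}(a)\le H^{-8k'}$. For each $k'$ there are at most $(11dk')^2\le H^{k'}$ such labels, and they have $\beta^{D_t(a)}\le2^{k'}$. The sum is thus at most $\sum_{k'\ge k}2^{k'}H^{-7k'}\le H^{-4k}$.

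\emph{Part (c).} At most $(2d+5)^2\le49d^2$ labels are $1$-near, and they have $\beta^{D_t(a)}\le2$. By~\eqref{eq:item} and (b),
\[
|X_{t+1}-X_t|\le4\alpha H\sum_a\beta^{D_t(a)}\pi_{t,1}(a)\,X_t\le4\alpha H(98d^2+1)X_t\le\frac\kappa2X_t.\qedhere
\]
\end{proof}

\subsection{The potential}
Define
\[
w_t(A)=(1+\gamma)^t\prod_{v\in A}q_t(v),\qquad F_t=\sum_{A\in\F}w_t(A),\qquad M_t=\sum_{v\in U}m_t(v).
\]
We will show that $F_t+40dM_t$ grows much more slowly than $(1+\gamma)^t$. The first step is to relate $w_t(A)$ to the tokens of $A$.

\begin{lemma}\label{lem:mass}
In round $t$, the central tokens of $A$ have mass at least $w_t(A)/2$. The $k$-near tokens of $A$ have mass at most $2^{10k}w_t(A)$.
\end{lemma}
\begin{proof}
We have $\|p_0(v)\|\le\log_\beta N\le T$, so $\|p_t(v)\|\le2T$. Hence every integer point within distance $d$ of $p_t(v)$ is a label, and $v$ has at least $4d^2$ central labels. Each has $q(a)\ge\beta^{-2d}q_t(v)$. By~\eqref{eq:omega}, the central tokens have mass at least $\beta^{-2d^2}w_t(A)\ge w_t(A)/2$.

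An element has at most $(2d+4k+1)^2$ labels that are $k$-near, each with $q(a)\le\beta^{2(d+2k)}q_t(v)$. So the mass of the $k$-near tokens is at most $w_t(A)$ times
\[
2\Bigl(1+\frac{4k+1}{2d}\Bigr)^{2d}\beta^{2d(d+2k)}\le2\exp\Bigl(4k+1+\frac14+\frac k2\Bigr)\le2^{10k}.\qedhere
\]
\end{proof}

The next lemma says that few cells overflow.

\begin{lemma}\label{lem:overflow}
$M_{t+1}\le M_t+\dfrac{\gamma}{40d}(F_t+M_t)$.
\end{lemma}
\begin{proof}
We first bound the mass of the $k$-live tokens. Those that are $k$-near have mass at most $2^{10k}F_t$. For $k=K$ there are no others, by~\eqref{eq:star}.

For $k<K$, any other $k$-live token lies in a cell that is $2k$-light, passes all tests of level at least $k$, and has a label that is not $k$-near. By~\eqref{eq:cellmass} and Lemma~\ref{lem:acc}(b), such cells have total mass at most $4H^{-4k}M_t$. Each contains at most $H^{2k}$ tokens that are $k$-live. So these tokens have mass at most $4H^{-2k}M_t\le M_t$.

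A token lies in at most $d$ cells. The overflowing cells therefore have mass at most
\[
\sum_k\frac{d\,(2^{10k}F_t+M_t)}{H^k}\le\frac{2^{11}d}{H}(F_t+M_t).
\]
The increase in $M_t$ is at most $\alpha$ times this. Finally, $2^{11}d\alpha/H\le\alpha\delta/(512d)\le\gamma/(40d)$.
\end{proof}

We now come to the main estimate.

\begin{lemma}\label{lem:progress}
$F_{t+1}\le(1-\gamma)F_t+4\gamma M_t$.
\end{lemma}
\begin{proof}
Define $\phi(v),\psi(v)\in[0,\kappa/2]$ by $r_{t+1}(v)=(1-\phi(v))r_t(v)$ and $m_{t+1}(v)=(1+\psi(v))m_t(v)$. Put
\[
\mu(v)=\sum_{A\ni v}w_t(A),\qquad P=\sum_v\mu(v)\bigl(\phi(v)+\psi(v)\bigr).
\]
For $A\in\F$, the number $z=\sum_{v\in A}(\phi(v)+\psi(v))$ is at most $1$, so
\[
\prod_{v\in A}\frac{1-\phi(v)}{1+\psi(v)}\le\exp(-z/2)\le1-z/4.
\]
Summing over $A$ gives $F_{t+1}\le(1+\gamma)F_t-P/4$. Since $\alpha\delta=8\gamma$, it suffices to prove that
\begin{equation}\label{eq:P}
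P\ge\alpha\delta\,(F_t-2M_t).
\end{equation}

Call $v$ \emph{thin} if $\mu(v)<m_t(v)$, and \emph{crowded} if $\psi(v)\ge\alpha\delta$. Call a set \emph{good} if it has no thin or crowded element, and let $G$ be the sum of $w_t(A)$ over the good sets. The sets with a thin element contribute at most $M_t$ to $F_t$. Those with a crowded element contribute at most $\sum_v\mu(v)\psi(v)/(\alpha\delta)$. Thus
\begin{equation}\label{eq:split}
F_t\le G+M_t+\frac1{\alpha\delta}\sum_v\mu(v)\psi(v).
\end{equation}

Let $\mathcal T$ be the collection of central tokens of good sets, and let $\xi$ be its mass. By Lemma~\ref{lem:mass}, $\xi\ge G/2$. Membership in $\mathcal T$ depends on the stem of a token but not on its seed. We show that much of $\mathcal T$ is active.

Let $v$ be an element that is not crowded, and let $a$ be central for $v$. Then $m_t(v)/2\le m(a)\le2m_t(v)$. By Lemma~\ref{lem:acc}(a) and~\eqref{eq:star}, at most a $2H^{-8}\le2\delta$ fraction of the cells $(v,a,\cdot)$ are invalid. The valid overflowing cells of $v$ have mass $\psi(v)m_t(v)/\alpha<\delta m_t(v)$. By~\eqref{eq:cellmass}, they make up at most a further $2\delta$ fraction.

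Let $\xi_{v,a}$ be the mass of the tokens of $\mathcal T$ that lie in cells $(v,a,\cdot)$, and apply Lemma~\ref{lem:spread} to their stems. Those of them whose cell at $v$ is invalid or overflowing have mass at most
\[
2\sqrt\delta\,\bigl(\xi_{v,a}+C(a)u\bigr)\le2\sqrt\delta\,\bigl(\xi_{v,a}+8m_t(v)\bigr).
\]
Each element has at most $9d^2$ central labels, and $\sum_{v,a}\xi_{v,a}\le d\xi$. So the inactive tokens of $\mathcal T$ have mass at most $2\sqrt\delta\,(d\xi+72d^2M_t)\le\xi/2+M_t/4$. The active ones therefore have mass at least $(G-M_t)/4$.

Consider an active token $\tau\in\mathcal T$, and let $v$ attain the minimum in $\val(\tau)$. Its label is central, so $\val(\tau)\ge\alpha u\,q_t(v)/2$. Hence $\tau$ contributes at least $\alpha u/(2m_t(v))$ to $\phi(v)$. As $v$ is not thin, $\tau$ contributes at least $\alpha u/2$ to $\mu(v)\phi(v)$. It follows that
\[
\sum_v\mu(v)\phi(v)\ge\frac\alpha8\,(G-M_t).
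\]
Substituting the resulting bound on $G$ into~\eqref{eq:split}, and using $8\le1/\delta$, gives~\eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:maximal}
After $T$ rounds, $x$ is an $\epsilon$-maximal fractional packing.
\end{lemma}
\begin{proof}
All slacks are positive by Lemma~\ref{lem:acc}(c). Let $\Psi_t=F_t+40dM_t$. Lemmas~\ref{lem:overflow} and~\ref{lem:progress} give
\[
\Psi_{t+1}\le\Psi_t+5\gamma M_t\le\Bigl(1+\frac\gamma{8d}\Bigr)\Psi_t.
\]
Also, $\Psi_0\le N^{d+1}+40dN\le N^{8d}$. Each of $1$, $w_T(A)$ and $m_T(v)$ is at most $\Psi_T$. So for every $A\in\F$,
\[
\prod_{v\in A}r_T(v)=\frac{w_T(A)\prod_{v\in A}m_T(v)}{(1+\gamma)^T}\le\frac{\Psi_T^{2d}}{(1+\gamma)^T}\le N^{16d^2}\exp\Bigl(\frac{\gamma T}4-\frac{\gamma T}2\Bigr)\le N^{-d^2}\le\epsilon^{|A|}.
\]
Hence some $v\in A$ has $r_T(v)\le\epsilon$.
\end{proof}

\section{Running the Process in Logarithmic Space}\label{sec:space}
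Cells and tokens have names of $O(dT)$ bits, so we cannot keep one for each recursive call. We keep a single name, and each procedure restores it before returning. The memory has four parts.
\begin{itemize}
\item The \emph{register} holds either a cell or a \emph{marked token}, that is, a token with one element of its set marked. A marked token determines a cell, namely its cell at the marked element.
\item The \emph{clock} holds the current round $t$.
\item A \emph{scratch area} of $d^{O(1)}T$ bits is used for computations that make no procedure calls. Nothing is kept in it across calls.
\item The \emph{stack} holds the local variables of the pending calls.
\end{itemize}

The scratch area suffices for applying and undoing walks, and for exact arithmetic with the rational numbers of Section~\ref{sec:process}. It also suffices for finding the first, next or previous token of a cell in lexicographic order, by trying all token names. In particular, a loop over the tokens of a cell needs no stack space. The register is the loop variable, and when the loop ends the cell is recovered from the marked token.

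\begin{lemma}\label{lem:space}
Given a round and one of its tokens, one can decide whether the token is active using $d^{O(1)}T$ bits of space.
\end{lemma}
\begin{proof}
We describe five procedures. Each refers to the round on the clock, and returns with the register and the clock as it found them.

\medskip\noindent\algo{Light}$(k)$ decides whether the cell in the register is $k$-light. It loops over the tokens of the cell and calls \algo{Live}$(k)$ on each. It counts the positive answers, stopping at $H^k+1$.

\medskip\noindent\algo{Live}$(k)$ decides whether the token in the register is $k$-live. For $k=K$, the tests depend only on the labels and the weights, and are evaluated in the scratch area. For $k<K$, it calls \algo{Live}$(2k)$ and rejects if that call rejects. Otherwise it marks each element of the set in turn and does the following.
\begin{enumerate}
\item Step backwards through the tokens of the marked cell, calling \algo{Live}$(2k)$ on each and counting the $2k$-live ones.
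\item If the count reaches $H^{2k}$, the cell is not $2k$-light. Step forwards to the $H^{2k}$th subsequent $2k$-live token, which is the original token, and reject.
\item Otherwise the beginning of the cell is reached, and the count gives the rank of the original token among the $2k$-live tokens of the cell. Keep the rank on the stack and put the cell in the register. Call \algo{Light}$(2k)$ and \algo{Test}$(k)$.
\item Recover the original token by scanning the cell, with calls to \algo{Live}$(2k)$, up to the stored rank. Reject if either call in Step 3 rejected.
\end{enumerate}
It accepts if no element causes a rejection. In either case it restores the original mark.

\medskip\noindent\algo{Active} decides whether the token in the register is active. It proceeds like \algo{Live}$(k)$, with $1$ in place of $2k$ and without the call to \algo{Test}. We regard it as having level $1$.

\medskip\noindent\algo{Status}$(k)$ returns two bits about the cell in the register: whether it passes all tests of level at least $k$, and whether it is light at all those levels. It calls \algo{Test}$(k)$, \algo{Light}$(k)$ and, if $k<K$, \algo{Status}$(2k)$.

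\medskip\noindent\algo{Test}$(k)$ decides whether the cell $(v,a,y)$ in the register passes test $k$. It goes through the lags $\ell=k,\ldots,t$ \emph{in increasing order}. For each label $a'$ in the window and each probe to $a'$, it does the following.
\begin{enumerate}
\item Apply the probe to the register. Keep on the stack the offset $a'-a$, the probe, and any truncated bits. Subtract $\ell$ from the clock.
\item Find the items of the new cell, by looping over its tokens with calls to \algo{Active} and then calling \algo{Status}$(1)$. For each item, compute its rounded term in the scratch area. Divide it coordinatewise by $X(a)$ and add it to an accumulator on the stack.
\item Add $\ell$ to the clock and undo the probe.
\end{enumerate}
At the end, it computes $\widehat X_k$ from the accumulator and performs the comparison in the scratch area.

\medskip
Every call either lowers the round, or raises the level, or keeps both and moves forward in the order \algo{Status}, \algo{Active}, \algo{Light}, \algo{Live}, \algo{Test}. So the recursion terminates. By induction, each procedure gives the right answer and restores the register and the clock.

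It remains to bound the stack. A frame of level $k$ that does not belong to \algo{Test} holds $k$, a constant number of flags and marks, and counters of size at most $H^{2k}+1$. This takes $O(bk)$ bits.

A frame of \algo{Test}$(k)$ that is working on lag $\ell\ge k$ takes $O(b\ell)$ bits. This is clear for $k$, $\ell$, the offset, the probe and the truncated bits. The accumulator has so far received only terms of lag at most $\ell$, so its coordinates are multiples of $H^{-500\ell}$. By~\eqref{eq:item}, their absolute values are at most $\sum_{\ell'\le\ell}H^{\ell'}4^{\ell'}$. So it also takes $O(b\ell)$ bits.

Now consider the stack at any moment. Cut it into segments according to the round in which each frame was called, and let these rounds be $t_1>t_2>\cdots$. Within a segment the levels never decrease, and each level has at most five frames. Every segment except the last ends with a frame of \algo{Test}$(k)$ whose lag is $\ell=t_i-t_{i+1}\ge k$. Such a segment takes
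\[
O\bigl(b(1+2+4+\cdots+k)\bigr)+O(b\ell)=O\bigl(b\,(t_i-t_{i+1})\bigr)
\]
bits. These bounds sum to $O(bT)$. The last segment takes $O(bK+bT)=O(bT)$ bits.
\end{proof}

\begin{theorem}\label{thm:packing}
There is an algorithm which takes as input an instance $(U,\F,c)$ and $\epsilon$, where $1/\epsilon$ is a positive integer, and enumerates an $\epsilon$-maximal fractional packing together with its slacks. It uses $d^{O(1)}\log(nW/\epsilon)$ bits of space and runs in time $(nW/\epsilon)^{d^{O(1)}}$.
\end{theorem}
\begin{proof}
We output the packing of Lemma~\ref{lem:maximal}. To compute $x(A)$, loop over all rounds and all tokens of $A$, and use Lemma~\ref{lem:space} to add up the values of the active ones. Every value has the form $\alpha u\beta^i$ with $|i|\le6T$. The values thus have a common denominator of $d^{O(1)}T$ bits, and the sum can be kept exactly in a single counter of $d^{O(1)}T$ bits. Slacks are computed in the same way. Recall that $T=d^{O(1)}\log(nW/\epsilon)$.
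\end{proof}

\section{Hitting Set, Deletion and Packing Problems}\label{sec:apps}
\subsection{\texorpdfstring{\HS}{d-Hitting Set}}
The main result now follows from weak duality.

\begin{theorem}\label{thm:main}
There is an algorithm which takes as input a ground set of $n$ elements with weights in $[W]$ and a family of nonempty subsets of size at most $d$, and enumerates a hitting set of weight at most $d\cdot\OPT$. It uses $d^{O(1)}\log(nW)$ bits of space and runs in time $(nW)^{d^{O(1)}}$.

In particular, for fixed $d$, \HS{} has a factor-$d$ approximation algorithm which runs in polynomial time and uses $O(\log n)$ bits of space.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:packing} with $\epsilon=1/(2n)$, and output the set $S$ of elements whose slack is at most $\epsilon$. It is a hitting set because $x$ is $\epsilon$-maximal. If $S^*$ is an optimal hitting set, then
\[
\sum_Ax(A)\le\sum_{v\in S^*}\sum_{A\ni v}x(A)\le\OPT.
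\]
Therefore
\[
c(S)\le n\epsilon+\sum_{v\in S}\sum_{A\ni v}x(A)\le\frac12+d\sum_Ax(A)\le\frac12+d\cdot\OPT.
\]
Both $c(S)$ and $d\cdot\OPT$ are integers, so $c(S)\le d\cdot\OPT$.
\end{proof}

\subsection{Vertex deletion problems}
Let $\Pi$ be a class of graphs or digraphs defined by finitely many forbidden induced subgraphs, each with at most $d$ vertices. Deleting a set of vertices from $G$ leaves a member of $\Pi$ exactly when that set hits every induced forbidden subgraph. The vertex sets of these subgraphs can be enumerated in logarithmic space, and logarithmic-space algorithms compose. The forbidden subgraphs for the classes below are standard (see~\cite{BLS}), and a tournament is acyclic exactly when it has no directed triangle.

\begin{corollary}
For each such class $\Pi$, one can enumerate a $d$-approximate minimum deletion set in polynomial time using $O(\log n)$ bits, also with polynomially bounded positive integer vertex weights. The ratio is
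\begin{itemize}
\item $2$ for \VC;
\item $3$ for \textsc{Triangle-Free Deletion}, \textsc{Cluster Deletion} and \textsc{Tournament FVS};
\item $4$ for \textsc{Cograph Deletion} and \textsc{Threshold Deletion};
\item $5$ for \textsc{Split Deletion}.
\end{itemize}
\end{corollary}

\subsection{Set packing}
In $d$-\textsc{Set Packing}, the task is to find a largest subfamily of pairwise disjoint sets. We round the fractional packing by pairwise independent sampling.

\begin{corollary}
For fixed $d$ and $\epsilon>0$, one can enumerate a $(d+\epsilon)$-approximate solution to $d$-\textsc{Set Packing} in polynomial time using $O(\log n)$ bits.
\end{corollary}
\begin{proof}
Let $\nu$ be the optimum, and let $x$ be a $\frac12$-maximal fractional packing for unit weights. The elements of slack at most $\frac12$ form a hitting set of size at most $2d\sum_Ax(A)$. Hence $\sum_Ax(A)\ge\nu/(2d)$.

Sample each set with $x(A)>0$ with a probability that is a power of two and lies in $(x(A)/(4d),\,x(A)/(2d)]$. Do this pairwise independently, by testing whether a prefix of $h_{s,\lambda}(A)\oplus s'$ is zero, where $s$ and $s'$ are uniform. Since $x(A)$ is a rational number of $O(\log n)$ bits, the seed $(s,s')$ needs only $O(\log n)$ bits. Keep the sampled sets that meet no other sampled set. Given that $A$ is sampled, it is kept with probability at least $\frac12$. So some seed keeps at least $\nu/(16d^2)$ sets, and we find one by trying all seeds.

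Let $\eta=\epsilon/(d+\epsilon)$. Perform this step $\lceil16d^2/\eta\rceil$ times, each time on the sets disjoint from all those kept so far. This composes a constant number of logarithmic-space algorithms. The optimum of the remaining family never increases, and at most $\nu$ sets are kept altogether, so the final remaining optimum is at most $\eta\nu$. Each kept set meets at most $d$ sets of an optimal solution. Thus at least $(1-\eta)\nu/d=\nu/(d+\epsilon)$ sets are kept.
\end{proof}

\section{Conclusion}
For every fixed $d$, we showed that the ratio $d$ for \HS{} is achievable in deterministic logarithmic space. Under the Unique Games Conjecture, restricting a polynomial-time algorithm to logarithmic space therefore does not change the best constant ratio for this problem.

Some questions remain. Our packing is fractional and only nearly maximal, and we do not know whether a maximal matching can be found in logarithmic space. Our space bound also grows with $d$. For that reason it does not settle the other question of~\cite{BRS}, whether \textsc{Dominating Set} on general graphs has a factor-$O(\log n)$ approximation using $O(\log n)$ bits.

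\begin{thebibliography}{99}
\bibitem{BE} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms} 2 (1981), 198--203.
\bibitem{BEKS} R.~Ben-Basat, G.~Even, K.~Kawarabayashi and G.~Schwartzman. Optimal distributed covering algorithms. arXiv:1902.09377, 2019.
\bibitem{BRS} A.~Biswas, V.~Raman and S.~Saurabh. Approximation in (poly-) logarithmic space. arXiv:2008.04416, 2020. Preliminary version in MFCS 2020.
\bibitem{BLS} A.~Brandst\"adt, V.~B.~Le and J.~P.~Spinrad. \emph{Graph Classes: A Survey}. SIAM, 1999.
\bibitem{CW} J.~L.~Carter and M.~N.~Wegman. Universal classes of hash functions. \emph{J. Comput. Syst. Sci.} 18 (1979), 143--154.
\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.
\bibitem{II} A.~Israeli and A.~Itai. A fast and simple randomized parallel algorithm for maximal matching. \emph{Inf. Process. Lett.} 22 (1986), 77--80.
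\bibitem{KMNT} M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard and J.~Tardos. Space efficient approximation to maximum matching size from uniform edge samples. SODA 2020. arXiv:1907.05725.
\bibitem{KM} Karthik C.~S. and D.~Minzer. Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775, 2026.
\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\epsilon$. \emph{J. Comput. Syst. Sci.} 74 (2008), 335--349.
\bibitem{KVY} S.~Khuller, U.~Vishkin and N.~Young. A primal-dual parallel approximation technique applied to weighted set and vertex covers. \emph{J. Algorithms} 17 (1994), 280--289.
\bibitem{Luby} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.} 15 (1986), 1036--1053.
\bibitem{OAIbpl} OpenAI. Exact derandomization of logarithmic space: $\mathsf{L}=\mathsf{RL}=\mathsf{BPL}$. Preprint, github.com/openai/math, September 2026.
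\bibitem{OAIvc} OpenAI. The factor-two hardness threshold for vertex cover. Preprint, github.com/openai/math, September 2026.
\bibitem{Rei} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55 (2008), article 17.
\bibitem{Xie} Y.~Xie. What the machine invented: mining new mathematical instruments from OpenAI's October 2026 release of AI-generated mathematics. arXiv:2610.17090, 2026.
\end{thebibliography}
\end{document}
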